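\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title[The chromatic number of a random hypergraph]{The Range of Two-Point Concentration for the Chromatic Number of a Random Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05C15, 05C65, 60C05}
\keywords{random hypergraph, chromatic number, concentration, second moment method}

\begin{document}

\begin{abstract}
Fix $r\ge3$ and let $H_r(n,p)$ be the binomial random $r$-uniform hypergraph. Its chromatic number was known to take one of two consecutive values when the average degree is constant or does not grow too fast. We determine how far this behavior extends. Put $c_r=r!\,(r/(2r-2))^{r-1}$. If the average degree tends to infinity and $p\le(c_r-\varepsilon)(\log n)^{3-2r}$, then with high probability the chromatic number is $k_0$ or $k_0+1$, where $k_0$ is an explicit first-moment threshold. The constant $c_r$ is optimal: for each larger constant, there is a sequence along which the chromatic number fluctuates by a power of $n$.

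The proof counts colorings with an optimal list of class sizes and shows that their normalized second moment tends to one. A Brascamp--Lieb inequality for random partitions reduces the main part of this computation to one color class. No martingale or recoloring step is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A set of vertices in a hypergraph $H$ is \emph{independent} if it contains no edge. The \emph{chromatic number} $\chi(H)$ is the least number of independent sets that partition the vertex set. Let $H_r(n,p)$ be the random hypergraph on $[n]=\{1,\dots,n\}$ in which each $r$-set is an edge independently with probability $p$.

For sparse random graphs, the chromatic number takes one of two consecutive values with high probability \citep{Luc,AK}. For $G(n,1/2)$ this is false \citep{Hec21}. For $r\ge3$, two-point concentration was proved for constant average degree by \citet{DFG}, and under restrictions on the growth of the degree by \citet{DS22}. This leaves the problem of finding the density at which it stops, and of naming the two values up to that density. We solve this problem for every $r\ge3$.

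The expected number of proper colorings $[n]\to[k]$, divided by $k!$, is
\[
 M(k)=M_{n,p}(k):=\frac1{k!}\sum_{s_1+\dots+s_k=n}
 \frac{n!}{s_1!\cdots s_k!}\,(1-p)^{\sum_i\binom{s_i}r}.
\]

\begin{maintheorem}[Two values and the critical constant]
Fix $r\ge3$, and put
\[
 c_r:=r!\left(\frac r{2(r-1)}\right)^{r-1},\qquad
 k_0=k_0(n,p):=\min\{k\ge1:M(k)\ge1/n\}.
\]
\begin{enumerate}
\item[(i)] If $n^{r-1}p\to\infty$ and $\limsup p(\log n)^{2r-3}<c_r$, then
\[
 \PP\bigl(\chi(H_r(n,p))\in\{k_0,k_0+1\}\bigr)\longrightarrow1.
\]
\item[(ii)] Let $c>c_r$, $\beta:=(c_r/c)^{1/(r-1)}$ and $\varepsilon>0$. There is a sequence of pairs $(n,p)$, with $n\to\infty$ and $p(\log n)^{2r-3}\to c$, along which every interval of length $n^{(1-\beta)/2-\varepsilon}$ contains $\chi(H_r(n,p))$ with probability less than $2/3$.
\end{enumerate}
\end{maintheorem}

For triple systems the critical density is thus $27/(8\log^3n)$. Part (i) allows as many as order $n/\log^2n$ colors. Corollary~\ref{cor:threshold} also locates the threshold for $k$-colorability up to a relative error $o(1/(k\log k))$, whenever $k\to\infty$ and $k=o(n/\log^2n)$. Part (ii) concerns a sequence of values of $n$; we do not claim it for every large $n$, and we make no assertion at $c=c_r$.

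\paragraph{Origin of the constant.}
Put $s=n/k$ and $L=\log k$. Near $k_0$ one has $ps^{r-1}/r!\sim L$. The class sizes that dominate $M(k)$ are roughly Gaussian, with mean $s$ and variance $s/(r(r-1)L)$. The largest of the $k$ classes therefore exceeds $s$ by about $\sqrt{2s/(r(r-1))}$. The independence number exceeds $s$ by about $s/((r-1)L)$. These quantities agree when $s=\sigma_rL^2$, where
\[
 \sigma_r:=2(r-1)/r,\qquad\text{so that}\qquad c_r=r!\,\sigma_r^{1-r}.
\]
At higher densities the first moment calls for independent sets that are in short supply, and their random number affects $\chi$.

\subsection*{Relation to previous work}

\citet{SS} introduced martingales to study the concentration of the chromatic number of a random graph. \citet{Luc} and \citet{AK} obtained two-point concentration, the latter for $p\le n^{-1/2-\varepsilon}$. \citet{AN} identified the two values for constant average degree.

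For hypergraphs, \citet{KS} determined $\chi$ up to a factor $1+o(1)$. \citet{DFG} extended the theorem of Achlioptas and Naor to all $r$, and \citet{ACG} sharpened the resulting threshold for a large fixed number of colors. The closest results to part (i) are those of \citet{DS20,DS22}. They prove concentration on two values when $n^{r-1}p$ does not grow too fast, and identify the values under a stronger restriction.

We use several ideas from the coloring of dense graphs. Optimizing the first moment over class sizes goes back to \citet{PS}. \citet{HP} applied the second moment method to such an optimized profile with a fixed number of edges. Dividing the overlaps into three ranges, and measuring the last against the first moment, appears in \citet{Hec18}, \citet{HP} and \citet{Pet}. Part (ii) uses the coupling method of \citet{Hec21}, in the one-set planting form of \citet{HR}. Our estimate for the first two ranges rests on an inequality of \citet{CLL}, in the block form of \citet{BCLM}.

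\subsection*{Proof strategy}

Markov's inequality gives $\chi\ge k_0$. The upper bound has three steps.
\begin{enumerate}
\item[(A)] One additional color multiplies $M(k_0)$ by $\exp(\Omega(sL))$.
\item[(B)] One list of class sizes, with no class too large, carries a fraction $\exp(-O(s))$ of $M(k_0+1)$.
\item[(C)] If such a list has first moment at least $e^{\varepsilon s}$, then it is realized with high probability.
\end{enumerate}
Section~1 collects sampling inequalities, and Section~2 proves (A) and (B). Sections~3--5 prove (C). Section~6 treats densities above the critical constant, and Section~7 assembles the main theorem. Two appendices contain the longer calculations.

The difficulty lies in (C). Vertex exposure leaves order $\sqrt n$ vertices uncolored, whereas one color class may have only order $\log^2n$ vertices. We therefore prove that the normalized second moment is $1+o(1)$. For $r\ge3$, a typical class contributes a factor $1+o(1/k)$ even after its exponent is doubled. This is exactly what the inequality of Carlen, Lieb and Loss requires.

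\section*{Notation and conventions}

The integer $r\ge3$ is fixed and logarithms are natural. We write
\[
 \phi(x)=\binom xr,\quad \theta=-\log(1-p),\quad
 f(x)=\frac{e^{-\theta\phi(x)}}{x!},\quad s=\frac nk,\quad L=\log k,
\]
and regard $\phi$ as a polynomial when $x$ is real. The falling factorial is $(n)_h$, and $\E[X;\mathcal A]$ means $\E[X\mathbf 1_{\mathcal A}]$. Error terms are uniform over the classes and vertex sets under discussion.

A \emph{profile} is a multiset $\{s_1,\dots,s_k\}$ of nonnegative integers with sum $n$. If $k_x$ is the multiplicity of $x$, its \emph{weight} is
\[
 n!\prod_if(s_i)\Big/\prod_xk_x!.
\]
The weights sum to $M(k)$. When all $s_i$ are positive, the weight is the expected number of unordered partitions of $H_r(n,p)$ into independent sets of these sizes.

\section{Sampling inequalities}

This section states the known inequalities that we need.

Let $T$ be a uniform $q$-subset of a finite set $U$, and let $S=\sum_{u\in T}a_u$ for real numbers $a_u$. By \citet[Theorem~4]{Hoe}, $\E e^S$ is at most its value under sampling with replacement. In particular, if the sets $V_i$ are disjoint, $x_i=|T\cap V_i|$ and $\mu_i=\E x_i$, then
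\begin{equation}\label{eq:poisson}
 \E\exp\Bigl(\sum_i\lambda_ix_i\Bigr)\le\exp\Bigl(\sum_i\mu_i(e^{\lambda_i}-1)\Bigr)
 \qquad(\lambda_i\in\mathbb R).
\end{equation}
If all $a_u$ lie in an interval of length $d$, Hoeffding's lemma gives
\begin{equation}\label{eq:subgauss}
 \E e^{\lambda(S-\E S)}\le e^{\lambda^2qd^2/8}\qquad(\lambda\in\mathbb R).
\end{equation}

\begin{lemma}[\citealp{CLL,BCLM}]\label{lem:CLL}
Let $(T_1,\dots,T_k)$ be a uniform ordered partition of a finite set into parts of prescribed sizes. For nonnegative functions $F_j$,
\[
 \E\prod_jF_j(T_j)\le\prod_j\bigl(\E F_j(T_j)^2\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
We recall the semigroup proof. We may assume $F_j>0$. Let $\mathcal LG=\sum_\sigma(G\circ\sigma-G)$, where $\sigma$ ranges over the transpositions of the ground set. The function $G_j=e^{t\mathcal L}F_j^2$ depends only on $T_j$, and
\[
 \frac d{dt}\E\prod_j\sqrt{G_j}
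 =\sum_\sigma\E\Bigl[\prod_j\sqrt{G_j}\cdot\frac12\sum_j\Bigl(\frac{G_j\circ\sigma}{G_j}-1\Bigr)\Bigr].
\]
At most two of the ratios differ from one. By the arithmetic--geometric mean inequality, the term indexed by $\sigma$ is at least $\E\prod_j\sqrt{G_j\circ\sigma}-\E\prod_j\sqrt{G_j}=0$. Now compare $t=0$ with $t\to\infty$.
\end{proof}

\section{The first moment and the selected profile}

This section proves (A) and (B). Let $B_0$ be the value of $\sum_i\phi(s_i)$ when the sizes differ by at most one. These sizes minimize $\sum_i\phi(s_i)$ and maximize the multinomial coefficient. There are at most $(n+1)^k$ size vectors, so
\begin{equation}\label{eq:crude}
 \log M(k)=nL-\theta B_0+O(k\log n),\qquad
 B_0=\bigl(1+O(1/s)\bigr)\frac{ns^{r-1}}{r!}.
\end{equation}

\begin{lemma}[The gain from one color]\label{lem:split}
If $s$ is sufficiently large, then
\[
 M(k+1)\ge\frac{e^{\theta\phi(s)/2}}{k(k+1)}\,M(k).
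\]
\end{lemma}

\begin{proof}
In a size vector, replace the first largest entry $x\ge s$ by $\lceil x/2\rceil$ and append $\lfloor x/2\rfloor$. This map is at most $k$-to-one. It increases the multinomial coefficient, and it decreases $\sum_i\phi(s_i)$ by at least $\phi(x)/2$. The factor $k+1$ comes from $(k+1)!$.
\end{proof}

Call a sequence of profiles \emph{narrow} if $k\to\infty$ and the following hold:
\begin{enumerate}
\item[(N1)] $s=\Omega(\log^2n)$ and $\max_i|s_i-s|=O(\sqrt s)$;
\item[(N2)] $\sum_i|s_i-s|=o(n/L)$;
\item[(N3)] $\limsup\,(r-1)L(\max_is_i-s)/s<1$.
\end{enumerate}

\begin{lemma}[The profile of maximum weight]\label{lem:profile}
Suppose that $k\to\infty$, $\liminf s/\log^2n>\sigma_r$ and $\theta s^{r-1}/r!\sim L$. Then a profile of maximum weight is narrow, and its weight is at least $M(k)\exp(-5\sqrt s\,L)$ for large $n$.
\end{lemma}

\begin{proof}
Put $v=s/(r(r-1)L)$. The sequence $f$ is log-concave, since
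\begin{equation}\label{eq:second}
 \log\frac{f(x)^2}{f(x-1)f(x+1)}=\theta\binom{x-1}{r-2}+\log\Bigl(1+\frac1x\Bigr).
\end{equation}
The right side is $(1+o(1))/v$ for $x\sim s$, and at least $(1-o(1))/v$ for larger $x$.

Put $w=\lceil2\sqrt s\rceil$ and $u=\lfloor w/4\rfloor$. Suppose that a size vector has largest entry $x$ and smallest entry $y\le x-w$. Replace them by $x-u$ and $y+u$. By log-concavity, the gain in $\prod_if(s_i)$ is least when $y=x-w$. Its logarithm is then a sum of $u(w-u)$ terms \eqref{eq:second}, at points larger than $s-w$. So the product grows by a factor at least
\[
 \exp\bigl((1-o(1))\,3s/(4v)\bigr)\ge k^3.
\]
The map is at most $k^2$-to-one, so such vectors contribute at most $M(k)/k$ in total. The remaining vectors belong to at most $(k+1)^{2w}$ profiles, which gives the lower bound on the maximum weight. The same move multiplies $\prod_xk_x!$ by at most $k^2$. Hence a maximizing profile has $|s_i-s|<w$ for all $i$, and (N1) holds.

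To verify (N2) and (N3) we may pass to subsequences. If $s/L^2\to\infty$, both follow from (N1). Assume therefore that $s=O(L^2)$. Then $L\sim\log n$, $w=O(L)$ and $v=\Theta(L)$.

Let $a$ be a most frequent size, so $k_a=n^{1-o(1)}$. Replacing two sizes $a$ by $a-1$ and $a+1$ cannot increase the weight. Thus
\[
 (k_{a-1}+1)(k_{a+1}+1)\ge(1-o(1))k_a^2,
\]
and $k_{a\pm1}\sim k_a$. Suppose that the size $a+t$ occurs, with $t\ge2$. Replace it by $a$, and replace $t$ sizes $a$ by $a+1$. This multiplies the weight by
\[
 \frac{k_{a+t}\,(k_a)_{t-1}}{(k_{a+1}+t)_t}\cdot\frac{f(a+1)^t}{f(a+t)f(a)^{t-1}}
 =\frac{k_{a+t}}{k_a}\exp\Bigl(\frac{t^2}{2v}+o(L)\Bigr),
\]
because $t=O(L)$. Negative $t$ is treated in the same way, using $a-1$. By maximality, every size $a+t$ that occurs satisfies
\begin{equation}\label{eq:mult}
 1\le k_{a+t}\le k\exp\bigl(-t^2/(2v)+o(L)\bigr).
\end{equation}
For each fixed $\alpha>0$, it follows that only $o(k)$ classes have $|t|\ge\alpha L$. Hence $\sum_i|s_i-a|=o(kL)$. This gives $a=s+o(L)$ and (N2). Finally, \eqref{eq:mult} gives $t^2\le(2+o(1))vL$. Therefore
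\[
 \Bigl(\frac{(r-1)L(\max_is_i-s)}s\Bigr)^2\le\frac{\sigma_rL^2}s+o(1),
\]
which proves (N3).
\end{proof}

\section{Second moment of the coloring count}\label{sec:setup}

The following proposition is step (C). Its proof occupies this section and the next two.

\begin{proposition}[Narrow profiles are realized]\label{prop:second}
Fix $\varepsilon>0$. If a narrow profile has weight at least $e^{\varepsilon s}$, then $\chi(H_r(n,p))\le k$ with high probability.
\end{proposition}

\subsection*{Fixing the number of edges}

By increasing $p$, we may assume that the weight equals $e^{\varepsilon s}$. Let $\mathcal P$ be the set of unordered partitions with the given profile, and put
\[
 N=\binom nr,\qquad B=\sum_i\phi(s_i),\qquad w=\max_i|s_i-s|.
\]
By (N1), there is a constant $C_1\ge1$ with $wL\le C_1s$, and $B=(1+O(1/s))ns^{r-1}/r!$. Stirling's formula gives $\log|\mathcal P|=nL+o(n)$. Since the weight is $|\mathcal P|e^{-\theta B}$, we get $\theta s^{r-1}/r!=L+o(1)$.

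Put $\zeta=1/(kL^2)$ and $m=\lceil(1+\zeta)pN\rceil$. As $pN\sim nk^{r-1}L$, Chebyshev's inequality shows that $H_r(n,p)$ has at most $m$ edges with high probability. It is therefore enough to color the uniform random hypergraph with $m$ edges.

Let $Z$ count the members of $\mathcal P$ that color this hypergraph properly. Each does so with probability
\[
 \pi=\frac{(N-B)_m}{(N)_m}\ge\Bigl(1-\frac m{N-B}\Bigr)^B=e^{-\theta B(1+O(\zeta))},
\]
where we used $B/N=O(k^{-2})$. Since $\zeta\theta B=O(s/L)$,
\begin{equation}\label{eq:EZ}
 \E Z\ge e^{\varepsilon s/2}.
\end{equation}
Define
\[
 \tau=\sum_{t=0}^{m-1}\frac{N-t}{(N-B-t)^2}.
\]
Then $p\le\tau$. Both $p$ and $\tau$ are $\theta(1+o(1/L))$, because $p=O(L/s^2)$. Consequently, for $\lambda\in\{p,\tau\}$,
\begin{equation}\label{eq:calib}
 \frac{\lambda s^{r-1}}{r!}=L+o(1),\qquad
 \lambda\phi(x)=xL+(r-1)L(x-s)+o(s)\quad(|x-s|\le w).
\end{equation}

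\subsection*{Two bounds for a pair of partitions}

Fix $P=\{V_1,\dots,V_k\}\in\mathcal P$ with $|V_i|=s_i$. For $T\subseteq[n]$ and $Q\in\mathcal P$, put
\[
 W(T)=\sum_i\phi(|T\cap V_i|),\qquad W_Q=\sum_{T\in Q}W(T).
\]
Thus $W_Q$ counts the $r$-sets that are monochromatic in both partitions. Its mean for uniform $Q$ is $B^2/N$. Both partitions are proper with probability $\pi_Q=(N-2B+W_Q)_m/(N)_m$, and
\begin{equation}\label{eq:ratio}
 \frac{\E Z^2}{(\E Z)^2}=\frac1{|\mathcal P|}\sum_Q\frac{\pi_Q}{\pi^2}
 =\frac1{\E Z}\sum_Q\frac{\pi_Q}\pi.
\end{equation}
We use the two estimates
\begin{align}
 \frac{\pi_Q}{\pi^2}&=\prod_{t<m}\Bigl(1+\frac{W_Q(N-t)-B^2}{(N-B-t)^2}\Bigr)
 \le e^{\tau(W_Q-B^2/N)},\label{eq:pairA}\\
 \frac{\pi_Q}\pi&=\prod_{t<m}\Bigl(1-\frac{B-W_Q}{N-B-t}\Bigr)\le\prod_{T\in Q}\omega(T),
 \qquad\omega(T):=e^{-p(\phi(|T|)-W(T))}.\label{eq:pairB}
\end{align}

\section{Weights of single classes}\label{sec:single}

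This section estimates the contribution of one class of $Q$, according to its largest intersection with a class of $P$. Put
\[
 b=s/L^{2/3},\qquad\eta=1/(100r).
\]
A set $T$ is \emph{spread} if $|T\cap V_i|\le b$ for all $i$. It is \emph{anchored at $i$} if $|T\cap V_i|>(1-\eta)s$, and \emph{free} if it has no anchor. Spread sets are free. For large $n$, \eqref{eq:calib} gives, for integers $x$,
\begin{equation}\label{eq:cell}
 e^{\tau\phi(x)}\le2^x\quad(0\le x\le b),\qquad
 p\binom x{r-1}\ge2.9L\quad(x\ge(1-\eta)s).
\end{equation}

\begin{lemma}[Free sets]\label{lem:free}
Fix $K\ge1$. For large $n$, all $U\subseteq[n]$ and all $0<z\le K/k$,
\[
 \sum_{T\subseteq U\text{ free}}z^{|T|}e^{\tau W(T)}\le2e^{2z|U|}.
\]
The sets that are not spread contribute at most $\exp(2z|U|-\eta sL^{1/3}/2)$ to this sum.
\end{lemma}

\begin{proof}
With $a_i=|U\cap V_i|\le2s$, the sum equals
\[
 \prod_i\ \sum_{0\le x\le(1-\eta)s}\binom{a_i}xz^xe^{\tau\phi(x)}.
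\]
By \eqref{eq:cell}, the terms with $x\le b$ in the $i$th factor have a sum between $1$ and $e^{2za_i}$. A term with $x>b$ is at most
\[
 \Bigl(2eL^{2/3}\cdot\frac Kk\cdot(ek)^{(1-\eta)^2}\Bigr)^x\le k^{-\eta x}.
\]
These terms total at most $\gamma=2\exp(-\eta sL^{1/3})$ in each factor. The spread sets therefore contribute at most $e^{2z|U|}$, and the others at most $e^{2z|U|}((1+\gamma)^k-1)\le2k\gamma e^{2z|U|}$.
\end{proof}

\begin{lemma}[Sets that are not spread]\label{lem:heavy}
For every $j$,
\[
 \sum_{\substack{|T|=s_j\\T\text{ not spread}}}e^{\tau W(T)}\le e^{\tau\phi(s_j)+o(s)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free} with $z=1/k$, the free sets contribute at most $k^{s_j}\exp(2s-\eta sL^{1/3}/2)$. This suffices, since $\tau\phi(s_j)=s_jL+O(s)$.

Now fix $i$ and $x>(1-\eta)s$, and consider the sets with $|T\cap V_i|=x$. Put $y=s_j-x$. As $s_i-x\le y+2w$, the number of choices for $T\cap V_i$ is
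\[
 \binom{s_i}{s_i-x}\le L^{y+2w}(1+1/L)^{s_i}=L^ye^{o(s)}.
\]
The set $T\setminus V_i$ is too small to have an anchor. By Lemma~\ref{lem:free} with $z=k^{-5/4}$, its choices have total weight at most $k^{5y/4}e^{o(s)}$. Finally, \eqref{eq:cell} gives
\[
 \tau\phi(x)\le\tau\phi(s_j)-\tau y\binom x{r-1}\le\tau\phi(s_j)-2.9yL.
\]
These sets therefore contribute at most $e^{\tau\phi(s_j)+o(s)}$. There are only $e^{o(s)}$ pairs $(i,x)$.
\end{proof}

\begin{lemma}[Spread sets]\label{lem:spread}
Fix $\delta\in(0,1]$. Let $U\subseteq[n]$ satisfy $|U|\ge\delta n$, and let $T$ be a uniform $s_j$-subset of $U$. Then
\begin{equation}\label{eq:spreadA}
 \E\bigl[e^{2\tau W(T)};\,T\text{ spread}\bigr]\le e^{o(s/k)}.
\end{equation}
If $U=[n]$, then also
\begin{equation}\label{eq:spreadB}
 \E\bigl[e^{2\tau(W(T)-\E W(T))};\,T\text{ spread}\bigr]\le1+o(1/k).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:spread}. For small $s$, an intersection of size at least $r$ is rare. For large $s$, we expand $\phi$ around the mean intersection sizes; the linear terms nearly cancel because $|T|$ is fixed.

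\section{The three overlap ranges}

We now prove Proposition~\ref{prop:second}. In the average in \eqref{eq:ratio}, we may take $Q=(T_1,\dots,T_k)$ to be a uniform ordered partition with $|T_j|=s_j$. Let $J$ be the set of indices for which $T_j$ is not spread, and put $h=\sum_{j\in J}s_j$. Define constants
\[
 K=\exp\bigl(2(r+3)C_1+8\bigr),\qquad\delta=1/(16K).
\]

\subsection{All classes spread}

Apply Lemma~\ref{lem:CLL} to the functions $e^{\tau(W(T_j)-\E W(T_j))}\mathbf1_{\{T_j\text{ spread}\}}$. By \eqref{eq:pairA} and \eqref{eq:spreadB}, the partitions with $h=0$ contribute at most
\[
 \bigl(1+o(1/k)\bigr)^{k/2}=1+o(1)
\]
to \eqref{eq:ratio}.

\subsection{The intermediate range}

Fix $J$ with $0<h\le(1-\delta)n$, and put $\rho=1-h/n$. We use $\pi_Q/\pi^2\le e^{\tau W_Q}$. Given the classes indexed by $J$, the other classes form a uniform partition of at least $\delta n$ vertices. By Lemma~\ref{lem:CLL} and \eqref{eq:spreadA}, they contribute a factor $e^{o(s)}$.

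Any prescribed disjoint sets occur as $(T_j)_{j\in J}$ with probability $\prod_{j\in J}s_j!/(n)_h$. By Lemma~\ref{lem:heavy}, the contribution of $J$ is thus at most
\[
 \frac{e^{o(h)}}{(n)_h}\prod_{j\in J}s_j!\,e^{\tau\phi(s_j)}.
\]
Comparison with $\int_{n-h}^n\log x\,dx$ gives
\[
 (n)_h\ge(n/e)^h\rho^{-\rho n}\ge(n/e)^he^{\rho h}.
\]
Put $\Delta_j=(r-1)L(s_j-s)$. Stirling's formula and \eqref{eq:calib} give $s_j!\,e^{\tau\phi(s_j)}=(n/e)^{s_j}e^{\Delta_j+o(s)}$. So the contribution of $J$ is at most
\begin{equation}\label{eq:middle}
 \exp\Bigl(-\rho h+\sum_{j\in J}\Delta_j+o(h)\Bigr).
\end{equation}

By (N3), there is a constant $\alpha>0$ with $\Delta_j\le(1-2\alpha)s$ for all $j$. If $h\le\alpha n$, the exponent in \eqref{eq:middle} is at most $-(\alpha-o(1))h$. If $h>\alpha n$, then $\sum_j|\Delta_j|=o(h)$ by (N2), and the exponent is at most $-(\delta-o(1))h$. Hence, for some constant $c>0$, this range contributes at most
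\[
 \sum_{j\ge1}k^je^{-cjs}=o(1).
\]

\subsection{Few spread classes}

It remains to treat $h>(1-\delta)n$. We claim that
\begin{equation}\label{eq:near}
 \sum_{Q\in\mathcal P:\ h>(1-\delta)n}\ \prod_{T\in Q}\omega(T)\le e^{o(s)}.
\end{equation}

Each class of $Q$ has at most one anchor, and distinct classes have distinct anchors. Let $I\subseteq[k]$ be the set of indices that are not anchors, and put $\ell=|I|$ and $V_I=\bigcup_{i\in I}V_i$. Then $Q$ has exactly $\ell$ free classes. Let $F$ be their union, and put $E=F\setminus V_I$. Let $A$ be the union of the sets $T\setminus V_i$, over all classes $T$ and their anchors $i$. We have
\begin{equation}\label{eq:Esize}
 F=(V_I\setminus A)\cup E,\qquad|F|\le2\ell s,\qquad|E|\le2\ell w+|A\cap V_I|.
\end{equation}
The partition $Q$ is determined by $I$, $A$, $E$, the anchor of the class of each vertex of $A$, and the partition of $F$. We sum over these data in reverse order.

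\emph{The free classes.} By \eqref{eq:calib}, $p\le\tau$ and $|T|\ge s/2$, each class satisfies
\[
 \omega(T)\le k^{-|T|}e^{rC_1s}e^{\tau W(T)}\le e^{-(3C_1+4)s}(K/k)^{|T|}e^{\tau W(T)}.
\]
Fix $F$. We bound the sum over its partitions by summing over each class separately, using Lemma~\ref{lem:free} with $z=K/k$ and $U=F$.

If $\ell\le k/(4K)$, then $2z|F|\le s$, and each class gives a factor at most $e^{-(3C_1+2)s}$. If $\ell>k/(4K)$, then more than half of the free classes are not spread, since $Q$ has at most $2\delta k=k/(8K)$ spread classes. List $\lceil\ell/2\rceil$ such classes first. Each gives a factor at most $\exp(O(s)-\eta sL^{1/3}/2)$, and each other class gives $e^{O(s)}$. In both cases, the partitions of $F$ have total weight at most
\begin{equation}\label{eq:freeweight}
 e^{-(3C_1+2)\ell s}.
\end{equation}

\emph{The anchored classes.} Let $T$ be anchored at $i$. The $r$-subsets of $T$ with exactly one vertex outside $V_i$ are not counted by $W(T)$. So \eqref{eq:cell} gives $\omega(T)\le k^{-2.9|T\setminus V_i|}$. After summing over the destinations of the vertices of $A$, the anchored classes give a factor at most $k^{-1.9|A|}$.

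\emph{The sets $E$, $A$ and $I$.} There are at most $k^{3u/2}(1+k^{-3/2})^n=k^{3u/2}e^{o(s)}$ subsets of $[n]$ with at most $u$ elements. By \eqref{eq:Esize}, the number of choices for $E$ is at most
\[
 e^{3C_1\ell s+o(s)}k^{1.5|A\cap V_I|}.
\]
Next,
\[
 \sum_Ak^{-1.9|A|+1.5|A\cap V_I|}\le(1+k^{-1.9})^n(1+k^{-0.4})^{2\ell s}=e^{o(s)+o(\ell s)}.
\]
There are at most $k^\ell$ sets $I$ of size $\ell$. With \eqref{eq:freeweight}, these bounds show that the sum in \eqref{eq:near} is at most $e^{o(s)}\sum_{\ell\ge0}k^\ell e^{-\ell s}=e^{o(s)}$, as claimed.

\begin{proof}[Proof of Proposition~\ref{prop:second}]
By \eqref{eq:EZ}, \eqref{eq:pairB} and \eqref{eq:near}, the last range contributes $o(1)$ to \eqref{eq:ratio}. Adding the three ranges gives $\E Z^2\le(1+o(1))(\E Z)^2$. Chebyshev's inequality now gives $Z>0$ with high probability.
\end{proof}

\section{Fluctuations above the critical constant}\label{sec:fluct}

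This section proves part (ii) of the main theorem. Planting shows that $a$ additional vertices should cost at most one color, provided that independent $a$-sets are plentiful. Above the critical constant, the first moment forces a faster increase.

Fix $c>c_r$ and $\varepsilon>0$, and choose $\gamma>0$ with $3r\gamma<\min\{\varepsilon,(1-\beta)/2\}$. Let $a\to\infty$ through the integers, and put
\[
 \lambda=\sqrt{\frac a{\beta\sigma_r}},\qquad\theta=c\lambda^{3-2r},\qquad
 p=1-e^{-\theta},\qquad v=\frac a{r(r-1)\lambda}.
\]
Then $\theta a^{r-1}/r!=\lambda$. For real $x$, define
\[
 g(x)=\frac{\theta\phi(x)-1-\frac12\log(v/a)}{x-1},\qquad
 y(x)=a-x-\frac1{g'(x)}.
\]
For $x\sim a$,
\begin{equation}\label{eq:g}
 g(x)\sim\lambda,\qquad g'(x)\sim\frac{(r-1)\lambda}a,\qquad
 g''(x)\sim\frac{(r-1)(r-2)\lambda}{a^2}.
\end{equation}
Thus $y'(x)=-1+o(1)$ and $y(a)=-\Theta(\lambda)$. So there is an interval $X$ of length $(1+o(1))\gamma$, at distance $\Theta(\lambda)$ below $a$, on which $y$ decreases from $2\gamma$ to $\gamma$.

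Let $\mathcal R$ be the interval of integers of the form $n=xe^{g(x)}$ with $x\in X$. For such $n$, write $\hat k(n)=e^{g(x)}$ and $\chi_n=\chi(H_r(n,p))$. With $n_1=\min\mathcal R$, we have throughout $\mathcal R$
\begin{equation}\label{eq:range}
 n\sim n_1,\qquad\log n\sim\lambda,\qquad|\mathcal R|=\Theta(n_1/\lambda),\qquad
 \frac{d\hat k}{dn}=\frac1{a-y(x)}\ge\frac1{a-\gamma}.
\end{equation}
In particular, $p(\log n)^{2r-3}\to c$. The next two lemmas hold uniformly for $n\in\mathcal R$ and are proved in Appendix~\ref{app:fluct}.

\begin{lemma}[Location]\label{lem:location}
For each fixed $t>0$, with high probability $|\chi_n-\hat k(n)|\le tn/(a^2\lambda)$.
\end{lemma}

\begin{lemma}[Independent sets of size $a$]\label{lem:asets}
Let $S_a$ count the independent $a$-sets of $H_r(n,p)$, and put $\mu=\E S_a$. For large $a$, we have $n^{1-\beta-2r\gamma}\le\mu\le n$ and $\operatorname{Var}S_a\le3\mu$.
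\end{lemma}

\begin{proposition}[Non-concentration]\label{prop:fluct}
Put $q=n_1^{(1-\beta)/2-3r\gamma}$. For every large $a$ there is $n\in\mathcal R$ such that no interval of length $q$ contains $\chi_n$ with probability at least $2/3$.
\end{proposition}

\begin{proof}
Choose a uniform $a$-set and delete all edges of $H_r(n,p)$ inside it. The new law has density $S_a/\mu$ with respect to the old one. By Lemma~\ref{lem:asets}, their total variation distance is at most $\mu^{-1/2}$. The planted set needs one color, and its complement is distributed as $H_r(n-a,p)$. Hence, for $n\in\mathcal R$ and every real $u$,
\begin{equation}\label{eq:plant}
 \PP(\chi_n\le u+1)\ge\PP(\chi_{n-a}\le u)-n_1^{-(1-\beta)/2+r\gamma}.
\end{equation}

Suppose that every $n\in\mathcal R$ has a number $u_n$ with $\PP(u_n\le\chi_n\le u_n+q)\ge2/3$. Put $j=\lfloor n_1^{(1-\beta)/2-2r\gamma}\rfloor$. If $n$ and $n+ja$ lie in $\mathcal R$, then $j$ applications of \eqref{eq:plant} give $\PP(\chi_{n+ja}\le u_n+q+j)>1/3$. So $u_{n+ja}\le u_n+q+j$.

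Let $n_2$ be the largest member of $\mathcal R$ congruent to $n_1$ modulo $ja$. Then $n_2-n_1=\Theta(n_1/\lambda)$. Since $q/j=o(1/a)$, iteration gives
\[
 u_{n_2}-u_{n_1}\le(n_2-n_1)\Bigl(\frac1a+\frac{o(1)}{a^2}\Bigr).
\]
On the other hand, Lemma~\ref{lem:location} and \eqref{eq:range} give
\[
 u_{n_2}-u_{n_1}\ge\frac{n_2-n_1}{a-\gamma}-o\Bigl(\frac{n_1}{a^2\lambda}\Bigr)
 \ge(n_2-n_1)\Bigl(\frac1a+\frac{\gamma-o(1)}{a^2}\Bigr).
\]
The two bounds are incompatible for large $a$.
\end{proof}

\section{The two values and the colorability threshold}

We first combine the choice of profile with the second-moment bound.

\begin{proposition}[A first-moment criterion]\label{prop:criterion}
Fix $\varepsilon>0$. Suppose that $k\to\infty$, $\liminf s/\log^2n>\sigma_r$ and
\[
 \log M(k)\ge\varepsilon s+5\sqrt s\,L.
\]
Then $\chi(H_r(n,p))\le k$ with high probability.
\end{proposition}

\begin{proof}
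Increase $p$ until equality holds. Then $\log M(k)=o(n)$, so \eqref{eq:crude} gives $\theta s^{r-1}/r!\sim L$. Lemma~\ref{lem:profile} supplies a narrow profile of weight at least $e^{\varepsilon s}$, and Proposition~\ref{prop:second} applies.
\end{proof}

\begin{proof}[Proof of the main theorem]
Part (ii) follows from Proposition~\ref{prop:fluct}. Assume the hypotheses of part (i).

Choose $\sigma>\sigma_r$ with $\limsup p(\log n)^{2r-3}<r!\,\sigma^{1-r}$. At $k=\lfloor n/(\sigma\log^2n)\rfloor$, equation \eqref{eq:crude} gives $M(k)\to\infty$. Hence $k_0\le n/(\sigma\log^2n)$. For each fixed $k$, the same equation and $n^{r-1}p\to\infty$ give $M(k)\le e^{-n}$ for large $n$. Hence $k_0\to\infty$.

If $\chi\le k\le n$, there are at least $k!$ proper colorings $[n]\to[k]$. Markov's inequality therefore gives
\[
 \PP\bigl(\chi(H_r(n,p))\le k_0-1\bigr)\le M(k_0-1)<1/n.
\]

Put $s_0=n/k_0$. Since $M(k_0-1)<1$, equation \eqref{eq:crude} gives $\theta\phi(s_0)\ge(1-o(1))s_0\log k_0$. By Lemma~\ref{lem:split} and $M(k_0)\ge1/n$,
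\[
 \log M(k_0+1)\ge\bigl(\tfrac12-o(1)\bigr)s_0\log k_0.
\]
As $\sqrt{s_0}\log k_0=O(s_0)$, Proposition~\ref{prop:criterion} applies with $k=k_0+1$. This proves part (i).
\end{proof}

\begin{corollary}[The threshold for $k$-colorability]\label{cor:threshold}
Let $k\to\infty$ with $k=o(n/\log^2n)$, and define $p_k$ by $M_{n,p_k}(k)=1$. For each fixed $\varepsilon>0$,
\[
 \PP\bigl(\chi(H_r(n,p))\le k\bigr)\longrightarrow
 \begin{cases}
 1,&p\le\bigl(1-\varepsilon/(k\log k)\bigr)p_k,\\
 0,&p\ge\bigl(1+\varepsilon/(k\log k)\bigr)p_k.
 \end{cases}
\]
\end{corollary}

\begin{proof}
At $p_k$, equation \eqref{eq:crude} gives $\theta B_0\sim nL$, and so $p_k\to0$. Every size vector has $\sum_i\phi(s_i)\ge B_0$. Thus $\log M(k)\ge(\varepsilon-o(1))s$ in the first case, and $\log M(k)\le-(\varepsilon-o(1))s$ in the second. Since $\sqrt s\,L=o(s)$, we may apply Proposition~\ref{prop:criterion} and Markov's inequality, respectively.
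\end{proof}

\appendix

\section{Exponential moments of a spread class}\label{app:spread}

This appendix proves Lemma~\ref{lem:spread}, in the notation of Sections~\ref{sec:setup} and~\ref{sec:single}. Put $x_i=|T\cap V_i|$ and $\mu_i=\E x_i$, so that $\mu_i\le2s/(\delta k)$. Constants may depend on $\delta$.

\subsection{Small classes}

Suppose $s\le k^{4/5}$. Then $\mu_i=o(1)$. For $I\subseteq[k]$ and integers $a_i\ge3$, Markov's inequality and \eqref{eq:poisson} give
\[
 \PP(x_i\ge a_i\text{ for all }i\in I)\le\prod_{i\in I}(e\mu_i/a_i)^{a_i}\le\prod_{i\in I}\mu_i^{a_i}.
\]
By \eqref{eq:cell}, we have $e^{2\tau\phi(a)}-1\le2\tau\phi(a)4^a\le2\tau8^a$ for $a\le b$. Hence
\[
 e^{2\tau W(T)}\mathbf1_{\{T\text{ spread}\}}\le\prod_i\Bigl(1+2\tau\sum_{a\ge r}8^a\mathbf1_{\{x_i\ge a\}}\Bigr).
\]
Expand the product and take expectations. The result is at most
\[
 \exp\bigl(O(k\tau(s/k)^r)\bigr)=\exp\bigl(O(sL/k^2)\bigr).
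\]
This exponent is both $o(s/k)$ and $o(1/k)$, which proves \eqref{eq:spreadA} and \eqref{eq:spreadB}.

\subsection{Large classes}

Suppose $s>k^{4/5}$. Put
\[
 \mu_*=1+\frac{2s}{\delta k},\qquad\kappa=\tau\mu_*^{r-1}=O(Lk^{-8/5}),\qquad\xi=k^{-0.55},
\]
and define
\[
 t_i=|x_i-\mu_i|,\qquad\psi_i=\frac{t_i^2}{\mu_*+t_i},\qquad
 D=\tau\sum_i(\mu_*+t_i)^{r-1}\psi_i.
\]
The Chernoff bound for a Poisson variable of mean $\mu$ to deviate by $t$ in a given direction is at most $\exp(-t^2/(2(\mu+t)))$. Fixing the signs of the deviations and using \eqref{eq:poisson}, we obtain
\begin{equation}\label{eq:joint}
 \PP(\psi_i\ge u_i\text{ for all }i\in I)\le\prod_{i\in I}2e^{-u_i/2}
 \qquad(I\subseteq[k],\ u_i\ge0).
\end{equation}
Let $u=\lceil L^2\rceil$ and $\Psi=\sum_i\psi_i\mathbf1_{\{\psi_i\ge u\}}$. Expanding a product as before gives
\begin{equation}\label{eq:Psi}
 \E e^{\Psi/8}\le\Bigl(1+\sum_{y\ge u}2e^{(y+1)/8-y/2}\Bigr)^k\le1+k^{-4}.
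\end{equation}

We always have $\mu_*+t_i\le2\mu_*(1+\psi_i)$. So \eqref{eq:joint} gives $\E D=O(k\kappa)$, and the indices with $\psi_i<u$ contribute $O(k\kappa u^r)=o(\xi)$ to $D$. If $T$ is spread, then $\mu_*+t_i\le2b$, and $\tau(2b)^{r-1}=O(L^{-1/3})$. Therefore
\begin{equation}\label{eq:D}
 \E D=o(\xi),\qquad D\le o(\xi)+o(1)\Psi\quad\text{if $T$ is spread}.
\end{equation}

Since $\phi(x_i)\le2^r(\mu_*^r+t_i^r)$, we have $\tau W(T)=O(k\kappa\mu_*+D)$. Both $k\kappa\mu_*$ and $\xi$ are $o(s/k)$. Thus $2\tau W(T)\le o(s/k)+\Psi/8$ for spread $T$, and \eqref{eq:Psi} proves \eqref{eq:spreadA}.

Now let $U=[n]$, and put
\[
 Y=2\tau\bigl(W(T)-\E W(T)\bigr),\qquad\Lambda=2\tau\sum_i\phi'(\mu_i)(x_i-\mu_i).
\]
We have $|\phi''(x)|=O((1+x)^{r-2})$ for $x\ge0$, and $\E\Lambda=0$. Taylor's formula gives $|Y-\Lambda|=O(D+\E D)$. By \eqref{eq:D},
\begin{equation}\label{eq:Y}
 |Y|\le|\Lambda|+\xi+\Psi/32\quad\text{if $T$ is spread}.
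\end{equation}
By (N1), the means $\mu_i=s_is_j/n$ differ by $O(\sqrt s/k)$. So the coefficients $2\tau\phi'(\mu_i)$ lie in an interval of length $O(\kappa/\sqrt s)$. As $\kappa=o(\xi)$, inequality \eqref{eq:subgauss} gives $\E e^{|\Lambda|/\xi}=O(1)$. Also, \eqref{eq:Psi} gives $\E[\Psi^4e^{\Psi/16}]=O(k^{-4})$. By \eqref{eq:Y} and the Cauchy--Schwarz inequality,
\[
 \E\bigl[Y^2e^{|Y|};\,T\text{ spread}\bigr]
 =O\Bigl(\E\bigl[(\Lambda^2+\xi^2+\Psi^2)e^{|\Lambda|+\Psi/32}\bigr]\Bigr)=O(\xi^2+k^{-2})=o(1/k).
\]
Finally, $T$ fails to be spread with probability at most $k(e\mu_*/b)^b\le e^{-s}$. Since $\E Y=0$ and $Y\ge-2\tau\phi(s_j)\ge-3sL$,
\[
 \E[Y;\,T\text{ spread}]\le3sLe^{-s}=o(1/k).
\]
The inequality $e^Y\le1+Y+Y^2e^{|Y|}$ now proves \eqref{eq:spreadB}. \qed

\section{Estimates above the critical constant}\label{app:fluct}

This appendix proves the two lemmas of Section~\ref{sec:fluct}. We keep its notation, and write $n=xe^{g(x)}$ with $x\in X$. Recall that $a=\Theta(\lambda^2)$ and $v=\Theta(\lambda)$.

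\begin{proof}[Proof of Lemma~\ref{lem:location}]
Fix $t\ne0$, and let $k$ be an integer nearest to $\hat k(n)(1+t/(a\lambda))$. Put $s=n/k$. By \eqref{eq:g},
\begin{equation}\label{eq:offset}
 (s-1)\bigl(\log k-g(s)\bigr)=(r-1)t+o(1).
\end{equation}
Define
\[
 F(z)=-\theta\phi(z)-\log\Gamma(z+1),\qquad
 G(z)=\exp\bigl(F(z)-F(s)-F'(s)(z-s)\bigr).
\]
Then
\[
 M(k)=\frac{n!}{k!}\,e^{kF(s)}\sum_{s_1+\dots+s_k=n}\ \prod_iG(s_i).
\]

In the window $|z-s|\le\lambda^{2/3}$ we have $F'''=O(\lambda^{-3})$, and hence
\[
 G(z)=\exp\bigl(F''(s)(z-s)^2/2+O(1/\lambda)\bigr),\qquad F''(s)\sim-1/v.
\]
So the sum of $G$ over the integers in the window is $(1+o(1))\sqrt{2\pi v}$. The distribution on these integers proportional to $G$ has mean $s+O(1)$ and variance $O(v)$. By log-concavity, the nonnegative integers outside the window contribute $o(1)$ to the sum of $G$. The sum over size vectors is therefore at most $(2\pi v)^{k/2}e^{o(k)}$.

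Vectors lying entirely in the window already give this value. Indeed, sample the first $k-\lceil k\lambda^{-1/4}\rceil$ entries independently from the distribution just described. With probability at least $1/2$, their deviations from $s$ have sum $O(k)$. We can then complete the vector with entries $s+O(\lambda^{1/4})$, at each of which $G=1+o(1)$. The total loss is $\exp(O(k\lambda^{-1/4}\log v))=e^{o(k)}$.

There are only $(k+1)^{O(\lambda)}=e^{o(k)}$ profiles in the window, and they are narrow. By Stirling's formula, both $M(k)$ and the weight of some narrow profile thus have logarithm
\[
 k\Bigl[(s-1)\log k-\theta\phi(s)+1+\tfrac12\log(v/a)+o(1)\Bigr]
 =k\bigl[(r-1)t+o(1)\bigr],
\]
where we used \eqref{eq:offset}. If $t<0$, Markov's inequality gives $\chi_n>k$ with high probability. If $t>0$, Proposition~\ref{prop:second} gives $\chi_n\le k$ with high probability. The lemma follows because $\hat k(n)\sim n/a$ and $t$ is arbitrary.
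\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:asets}]
Put $i=a-x=1/g'(x)+y(x)$, so that $i\sim a/((r-1)\lambda)$. Stirling's formula gives
\begin{align*}
 \log\mu&=a\log(en/a)-(a-1)g(a)+O(\log a)\\
 &=g(x)+\bigl(a-a\log(a/x)\bigr)-(a-1)\bigl(g(a)-g(x)\bigr)+O(\log a).
\end{align*}
Here $a-a\log(a/x)=x+O(1)$. By \eqref{eq:g} and Taylor's formula,
\begin{align*}
 (a-1)\bigl(g(a)-g(x)\bigr)&=xg'(x)\,i+(1+o(1))\frac{r(r-1)\lambda i^2}{2a}\\
 &=x+\bigl((r-1)y(x)+\beta+o(1)\bigr)\lambda.
\end{align*}
Hence $\log\mu=(1-\beta-(r-1)y(x)+o(1))\log n$. Since $\gamma\le y(x)\le2\gamma$, the bounds on $\mu$ follow.

Two $a$-sets that share fewer than $r$ vertices give independent events. So
\[
 \frac{\operatorname{Var}S_a}{\mu^2}\le\sum_{j=r}^a\frac{\binom aj\binom{n-a}{a-j}}{\binom na}\,e^{\theta\phi(j)}.
\]
We have $\theta\phi(a)\sim a\log n$ and $\phi(j)\le(j/a)^3\phi(a)$. For $j\le a/2$, the summand is at most $(a^2n^{-3/4+o(1)})^j$, and these terms total at most $n^{-2}$. For $j=a-d>a/2$, we have $\phi(a)-\phi(j)\ge\frac74(d/a)\phi(a)$. The summand is then at most $\mu^{-1}(an^{-3/4+o(1)})^d$, and these terms total at most $2/\mu$. As $\mu\le n$, the variance is at most $3\mu$.
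\end{proof}

\end{document}
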